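\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ass}[thm]{Assumption}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ctame}{c_{\mathrm{tame}}}
\numberwithin{equation}{section}

\begin{document}

\title{Semicontinuity of Faltings heights over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

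\begin{abstract}
We study how the N\'eron model of an abelian variety over the function field of a curve varies in a family. We prove that the Faltings height, that is, the degree of the Hodge bundle of the N\'eron model, is lower semicontinuous. The base is any noetherian scheme, the points of bad reduction may collide, and the ramification may be wild. The theorem also holds for semi-abelian varieties; for tori it amounts to the semicontinuity of the Artin conductor, due to Deligne and Laumon.

As applications, we bound the heights along all curves in a smooth variety in terms of N\'eron models in codimension one, and we obtain a semicontinuity property for the jumps in Edixhoven's filtration. We also give an example where the height is constant, although the N\'eron models do not form a family.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{N\'eron models and heights}
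Let $C$ be a smooth, projective and connected curve over an algebraically closed field $k$, and let $A$ be an abelian variety of dimension $g$ over $k(C)$. The invariant differential forms of degree $g$ on the N\'eron model of $A$ form a line bundle $\lambda(A)$ on $C$. Its degree
$$ h(A)=\deg\lambda(A) $$
is the \emph{Faltings height}, or differential height, of $A$.

This height is the sum of the \emph{stable} height, which is computed on a cover of $C$ where $A$ has semi-abelian reduction, and of local terms, Chai's \emph{base change conductors} \cite{Chai}. When $A$ is tamely ramified, the local terms can be read off from a Galois action on a tangent space \cite{Edix}. In the wild case they are much harder to control. They are not bounded in terms of $g$, and no general formula for them is known.

\subsection{Heights in families}
Now let $C\to T$ be a family of smooth projective curves over a noetherian scheme, and let $A$ be an abelian scheme over an open subset $U\subset C$ that meets every fiber. Each geometric point $t$ of $T$ gives an abelian variety $A_t$ over the function field of $C_t$. The problem we consider is whether $h(A_t)$ can increase under specialization. Several points of bad reduction may come together in a special fiber, and tame ramification may turn into wild ramification.

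Our main result, Theorem \ref{main}, states that the function
$$ t\longmapsto h(A_t) $$
is \emph{lower semicontinuous} on $T$. There is no assumption on the characteristics of the points of $T$ or on the reduction of $A_t$. For instance, the height of an abelian variety over $\mathbb{Q}(x)$ cannot increase upon reduction modulo a prime $p$, however small $p$ is, as long as the reduction is again an abelian variety. We prove the theorem for extensions of abelian schemes by tori.

\subsection{Earlier work}
We do not know of a place where the problem is stated in this generality, but its answer is known in several cases. For elliptic curves one can use Weierstrass equations. For Jacobians, the height can be computed from a regular model of the curve (\cite{LLR}, Theorem 3.1), so the question becomes one about surfaces. The semicontinuity of the \emph{stable} height follows from the ampleness of the Hodge bundle on the minimal compactification of the moduli space \cite{FC}, but this gives no upper bound for the local terms on a special fiber.

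The closest result concerns tori. By a theorem of Chai, Yu and de Shalit \cite{CY}, the height of a torus is half the degree of the Artin conductor of its character group. Its semicontinuity is therefore a case of the theorem of Deligne and Laumon \cite{Laumon}. This argument is not available for abelian varieties, because their base change conductors are not invariant under isogeny (\cite{Chai}, Section 6), and so are not determined by the $\ell$-adic monodromy.

\subsection{Group schemes over a punctured surface}
The main step is local. Let $V$ be a complete discrete valuation ring with residue field $k$, and let $\cG$ be a smooth group scheme over the punctured spectrum of $V[[x]]$, which is an abelian scheme near the point $\Spec k((x))$. The Lie algebra of $\cG$ extends to a free $V[[x]]$-module, and so defines a lattice in $\Lie(\cG_{k((x))})$. It would suffice to know that this lattice is contained in the Lie algebra of the N\'eron model. In positive characteristic this is false (Example \ref{ex1}). We show in Theorem \ref{local} that it becomes true after taking determinants.

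For the proof we deform the unit section of $\cG$, imposing a condition that makes the deformation space finite dimensional over $V$. The dimension of its generic fiber at the unit section can be computed exactly. On a suitable component of its special fiber, the tangent space at the generic point is bounded by means of the N\'eron mapping property. Comparing the two gives the theorem.

The relation between N\'eron lattices and dimensions of spaces of sections has been used before, over a fixed field, in \cite{LLR}, \cite{CLN} and \cite{OS}. Our use of Weierstrass preparation to obtain a finite dimensional space is modelled on Drinfeld's proof of the Grinberg--Kazhdan theorem \cite{Drinfeld}, and we treat the generic fiber of a deformation ring as in \cite{Kisin}, Section 2.3.

\subsection{Applications}
If $A$ is an abelian variety over the function field of a smooth variety $X$, its N\'eron models in codimension one define a line bundle $\lambda$ on $X$. We prove in Theorem \ref{higher} that the height of the restriction of $A$ to any complete curve meeting the locus of good reduction is at most the degree of $\lambda$ on that curve.

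In Section \ref{jumps} we combine the local theorem with tame base change. This bounds the sum of the jumps of Edixhoven's filtration at a point of the generic fiber in terms of the jumps at its specialization (Corollary \ref{jumpcor}). It also shows that the jumps bound the effect of a \emph{wild} base change from below (Corollary \ref{wildcor}). We end with three examples showing that some natural strengthenings of our results are false.

\section{N\'eron models and volume forms}

\subsection{N\'eron models}
By a \emph{semi-abelian scheme} we always mean an extension of an abelian scheme by a torus. Let $R$ be a discrete valuation ring with fraction field $K$ and uniformizer $\pi$. A semi-abelian variety $G$ of dimension $g$ over $K$ has a N\'eron model $\cN$, locally of finite type over $R$ (\cite{BLR}, Theorem 10.2/2). Its identity component $\cN^0$ is of finite type. We use the following standard facts.

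\begin{itemize}
\item[(N1)] The formation of $\cN$ commutes with extensions $R\subset R'$ of \emph{index one}, meaning that $\pi$ is a uniformizer of $R'$ and that the residue extension is separable (\cite{BLR}, Proposition 10.1/3). In particular, $G(\Frac R')=\cN(R')$ for such $R'$.
\item[(N2)] A smooth and separated group model of $G$ of finite type, whose special fiber is a semi-abelian variety, is equal to $\cN^0$. Indeed, its morphism to $\cN$ is injective on the torsion of the special fiber of order invertible in $R$. It is therefore quasi-finite, and an open immersion by Zariski's main theorem (cf.\ \cite{BLR}, Proposition 7.4/3).
\item[(N3)] After a finite extension of $K$, there is a model as in (N2) (\cite{BLR}, Theorem 7.4/1 and the proof of Proposition 10.1/7).
\end{itemize}

\subsection{Volume forms and heights}
A \emph{volume form} on $G$ is a nonzero invariant differential form $\omega$ of degree $g$. We write $\lambda(G)$ for the free $R$-module of invariant forms of degree $g$ on $\cN$, and define the integer $\nu(G,\omega)$ by
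$$ \lambda(G)=R\cdot\pi^{-\nu(G,\omega)}\omega . $$

If $G$ is defined over the function field of a smooth, projective and connected curve $C$ over an algebraically closed field, these modules form a line bundle $\lambda(G)$ on $C$. For every volume form $\omega$, we have
\begin{equation}\label{heightsum}
h(G):=\deg\lambda(G)=\sum_{y\in C}\nu(G_y,\omega),
\end{equation}
where $G_y$ is the base change of $G$ to the completed local field at $y$. By (N1), $h(G)$ does not change when the algebraically closed ground field is enlarged.

\subsection{Base change and jumps}
Let $K=k((x))$, with $k$ algebraically closed. For a finite extension $K'/K$ of degree $d$, define $c(G,K')$ by
\begin{equation}\label{conductor}
\nu(G_{K'},\omega)=d\cdot\nu(G,\omega)-d\cdot c(G,K').
\end{equation}
If $d$ is invertible in $k$, then $K'$ is determined by $d$, and we write $c_d(G)$ for $c(G,K')$.

Let $j_1,\ldots,j_g\in[0,1]$ be the jumps of Edixhoven's filtration of $\cN_k$, counted with multiplicity, and put $\ctame(G)=\sum_i j_i$. The integer $d\cdot c_d(G)$ is the sum of the jumps of the filtration attached to the extension of degree $d$ (\cite{Edix}, Section 5, and \cite{HN}, Section 4). A jump of that filtration at $i$ corresponds to one of the $j$'s in the interval $[i/d,(i+1)/d]$, so that
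\begin{equation}\label{limit}
|\ctame(G)-c_d(G)|\leq g/d .
\end{equation}
Thus the jumps can be computed using only degrees prime to a given integer, as in \cite{Halle}, Section 2.

\section{Group schemes over a punctured surface}\label{punctured}

\subsection{The set-up}\label{setup}
Let $V$ be a complete discrete valuation ring with uniformizer $\varpi$, fraction field $F$ and algebraically closed residue field $k$. We allow $V$ to have mixed characteristic. Put $O=V[[x]]$ and $S=\Spec O$, and let $S^\circ$ be the complement of the closed point. Since $O$ is regular of dimension two, $\Gamma(S^\circ,\cO)=O$ and every line bundle on $S^\circ$ is trivial. The residue field of the point $(\varpi)\in S^\circ$ is $K=k((x))$.

\begin{ass}\label{ass}
$\cG$ is a smooth, separated and commutative group scheme of finite type over $S^\circ$, with connected fibers of dimension $g>0$. Its restriction to the local ring $O_{(\varpi)}$ is a semi-abelian scheme.
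\end{ass}

Choose an invariant form $\omega$ that generates $\Omega^g_{\cG/S^\circ}$. We write $G=\cG_K$ and $\nu=\nu(G,\omega)$. The goal of this section is to prove that $\nu\leq0$.

\subsection{An affine model}
We first replace $\cG$ by a scheme in which the unit section extends over the closed point of $S$.

Cover $\cG$ by nonempty affine open subsets $W_1,\ldots,W_r$. As $\cG$ is integral, regular and separated, the complement of $W_i$ is the support of an effective Cartier divisor $H_i$. Let
$$ \rho:Y^\circ\longrightarrow\cG $$
be the $\mathbb{G}_m^r$-torsor of trivializations of the line bundles $\cO(H_i)$. It is smooth over $S^\circ$, of relative dimension $n=g+r$. If $t_1,\ldots,t_r$ are local fiber coordinates, the form
$$ \theta=\rho^*\omega\wedge\frac{dt_1}{t_1}\wedge\ldots\wedge\frac{dt_r}{t_r} $$
is independent of their choice and generates $\Omega^n_{Y^\circ/S^\circ}$. The unit section of $\cG$ lifts to a section $o:S^\circ\to Y^\circ$.

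\begin{lemma}\label{model}
There are an affine $O$-scheme $Y$ of finite type, containing $Y^\circ$ as an open subscheme, and functions $z_1,\ldots,z_n,J,f$ on $Y$, with the following properties:
\begin{enumerate}
\item $o$ extends to a section $S\to Y$, on which the $z_i$ vanish.
\item $dz_1\wedge\ldots\wedge dz_n=J\theta$ on $Y^\circ$, and $f$ vanishes on $Y\setminus Y^\circ$.
\item The images of $J(o)$ and $f(o)$ in $k[[x]]$ are nonzero.
\end{enumerate}
\end{lemma}
\begin{proof}
The divisor $\rho^*H_i$ is defined by a function $f_i$. The open sets $\{f_i\neq0\}=\rho^{-1}(W_i)$ are affine and cover $Y^\circ$, so $Y^\circ$ is quasi-affine. Hence there are global functions $z_1,\ldots,z_n$ whose differentials are independent at the point $o_K$ of $Y^\circ_K$. Subtracting $z_i(o)\in O$, we may assume that they vanish on $o$. Define $J$ by the formula in (2), and let $f$ be one of the $f_i$ that does not vanish at $o_K$.

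Let $Y$ be the spectrum of a finitely generated $O$-subalgebra of $\Gamma(Y^\circ,\cO)$ that contains $J$, the $z_i$, the $f_i$, and numerators of generators for each of the algebras $\Gamma(Y^\circ,\cO)[1/f_i]$. Then $Y^\circ$ is the union of the open sets $\{f_i\neq0\}$ of $Y$. The section $o$ extends because $Y$ is affine and $\Gamma(S^\circ,\cO)=O$.
\end{proof}

We fix these data. Let $\ell$ be the order of the image of $J(o)$ in $k[[x]]$, and put
$$ N=\ell+1 . $$
For a ring $B$, we write $B[x]_{<N}$ for the polynomials of degree less than $N$. The following observation will be used twice.

\begin{lemma}\label{span}
Let $L$ be a field, and let $M$ be a quotient of the module $L[x]^n$ with $\dim_LM<\infty$. Then the image of $L[x]_{<N}^n$ in $M$ has dimension at least $\min(N,\dim_LM)$.
\end{lemma}
\begin{proof}
Let $M_i$ be the image of $L[x]_{<i}^n$. Since $M_{i+1}=M_1+xM_i$, the chain $0=M_0\subset M_1\subset\ldots$ increases strictly until it reaches $M$.
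\end{proof}

\subsection{Deformations of the unit section}
For a complete noetherian local $V$-algebra $B$ with residue field $k$, let $\mathsf D(B)$ be the set of $O$-morphisms
$$ P:\Spec B[[x]]\longrightarrow Y $$
that agree with $o$ on $\Spec k[[x]]$ and satisfy $z_i(P)\in B[x]_{<N}$ for all $i$.

\begin{lemma}\label{rep}
The functor $\mathsf D$ is represented by a complete noetherian local $V$-algebra $\cR$. If $P$ is the universal point and $z_i(P)=\sum_{j<N}u_{ij}x^j$, then $\cR$ is a quotient of the power series ring over $V$ in the $nN$ coefficients $u_{ij}$.
\end{lemma}
\begin{proof}
The set $\mathsf D(k)$ has one element. Since $Y$ is affine, $\mathsf D$ commutes with fiber products of Artin rings, and $\mathsf D(B)=\varprojlim\mathsf D(B/\mathfrak m_B^i)$. An element of $\mathsf D(k[\epsilon])$ is given by an $O$-derivation $\cO(Y)\to k[[x]]$ along $o$. As $k[[x]]\subset K$ and $z=(z_1,\ldots,z_n)$ is \'etale at $o_K$, such a derivation is determined by its values on the $z_i$. So $\mathsf D(k[\epsilon])$ injects into $k[x]_{<N}^n$. Schlessinger's criterion (\cite{Schl}, Theorem 2.11) gives $\cR$, and the $u_{ij}$ span its relative cotangent space.
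\end{proof}

The section $o$ is an element of $\mathsf D(V)$. Let $\mathfrak o$ be the kernel of the corresponding homomorphism $\cR\to V$.

\begin{prop}\label{generic}
The local ring $\cR_{\mathfrak o}$ is regular, of dimension $nN-\ell$.
\end{prop}
\begin{proof}
The ring $\cR_{\mathfrak o}$ is an $F$-algebra with residue field $F$. Let $B'=F\oplus\mathfrak n$ be a local Artin $F$-algebra with maximal ideal $\mathfrak n$. We claim that the local $F$-homomorphisms $\cR_{\mathfrak o}\to B'$ correspond to the points
\begin{equation}\label{points}
P'\in Y(O\otimes_VB')\quad\text{with}\quad P'\equiv o \bmod\mathfrak n\quad\text{and}\quad z(P')\in B'[x]_{<N}^n .
\end{equation}
Indeed, $V\oplus\mathfrak n$ is the filtered union of its finite $V$-subalgebras $B_\alpha$, and $O\otimes_VB_\alpha=B_\alpha[[x]]$. A local homomorphism maps $\cR=V\oplus\mathfrak o$ into some $B_\alpha$, because each $\cR/\mathfrak o^i$ is finite over $V$. A point as in \eqref{points} is defined over some $B_\alpha[[x]]$, because $Y$ is affine of finite type. So both sets are the union of the fibers of $\mathsf D(B_\alpha)\to\mathsf D(V)$ over $o$.

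The ring $O_F=O[1/\varpi]$ is a principal ideal domain, and $o$ maps its spectrum into $Y^\circ$. Let $\Theta$ be the pullback to $O_F$ of the relative tangent bundle of $Y^\circ$. The map $dz:\Theta\to O_F^n$ has determinant $J(o)$, up to a unit. By Weierstrass preparation, it is injective, and its cokernel $M$ is a quotient of $F[x]^n$ of dimension $\ell$. Lemma \ref{span} shows that
\begin{equation}\label{onto}
O_F^n=dz(\Theta)+F[x]_{<N}^n .
\end{equation}

Let $B''\to B'$ be a small extension with kernel $F\epsilon$. Since $Y^\circ$ is smooth, a point $P'$ as in \eqref{points} lifts to $P''\in Y(O\otimes_VB'')$. Then $z(P'')$ lies in $B''[x]_{<N}^n+\epsilon O_F^n$. By \eqref{onto}, we can modify $P''$ by an element of $\epsilon\Theta$ so that $z(P'')\in B''[x]_{<N}^n$. Hence the completion of $\cR_{\mathfrak o}$ is a power series ring over $F$. Its tangent space is the kernel of the surjection $F[x]_{<N}^n\to M$, which has dimension $nN-\ell$.
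\end{proof}

\subsection{Passing to the special fiber}
Let $\cR_1$ be the quotient of $\cR$ by the minimal prime contained in $\mathfrak o$. It is a domain in which $\varpi\neq0$. Its dimension is at least $nN-\ell+1$, since $\mathfrak o$ is not maximal. By Krull's principal ideal theorem, there is a prime $\mathfrak p\subset\cR_1$ containing $\varpi$ such that $B=\cR_1/\mathfrak p$ satisfies
\begin{equation}\label{dimB}
\dim B\geq nN-\ell .
\end{equation}
Let $L$ be the fraction field of the $k$-algebra $B$. From now on, $P$ denotes the universal point over $\cR_1[[x]]$.

By Lemma \ref{model} (3), the series $x\cdot f(P)\cdot J(P)$ is the product of a unit and a Weierstrass polynomial $Q\in\cR_1[x]$. We have $\cR_1[[x]]/(Q^i)=\cR_1[x]/(Q^i)$ for all $i$. Therefore every $Q$-adically complete $\cR_1[x]$-algebra is naturally an $\cR_1[[x]]$-algebra.

Let $a$ be a closed point of $\mathbb{A}^1_L$ at which $Q$ vanishes, and let $R_a$ be the completed local ring at $a$. The preceding remark gives a point
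$$ P_a\in Y(R_a). $$
The origin is one of these points $a$. We have $R_0=L[[x]]$, and $P_0$ is obtained from the inclusion $B[[x]]\subset L[[x]]$. The elements $f(P_a)$ and $J(P_a)$ divide $Q$, so they are nonzero. Thus the generic point of $\Spec R_a$ maps to a point of $Y^\circ$ where $z$ is \'etale. Moreover, $J(P)$ is a unit times a monic factor of $Q$ of degree $\ell$, so
\begin{equation}\label{sumJ}
\sum_a[\kappa(a):L]\cdot\ord_aJ(P_a)=\ell .
\end{equation}

The next lemma is the reason for working on the component $\cR_1$.

\begin{lemma}\label{nobase}
If $a\neq0$, then $P_a$ factors through $Y^\circ$.
\end{lemma}
\begin{proof}
The closed set $\Sigma=P^{-1}(Y\setminus Y^\circ)$ is contained in the zero locus of $Q$, which is finite over $\Spec\cR_1$. So the image of $\Sigma$ in $\Spec\cR_1$ is closed. It does not contain $\mathfrak o$, because $o$ maps $\Spec O_F$ into $Y^\circ$. Hence it does not contain the generic point.

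Choose a discrete valuation ring $V'$ of $\Frac\cR_1$ that dominates $(\cR_1)_{\mathfrak p}$, and a closed point $a'$ of the special fiber of $\mathbb{A}^1_{V'}$ lying over $a$. Let $S'$ be the spectrum of the completed local ring of $\mathbb{A}^1_{V'}$ at $a'$. It is regular of dimension two, and $P$ induces a morphism $P':S'\to Y$. The inverse image of $\Sigma$ in $S'$ is contained both in the special fiber and in the zero locus of the monic polynomial $Q$. So $P'$ maps the complement of the closed point into $Y^\circ$.

Since $a\neq0$, the closed point of $S'$ maps to a prime of $O$ that contains $\varpi$ but not $x$. Hence $S'\to S$ factors through $\Spec O_{(\varpi)}$. Over this ring, $\cG$ is an extension of an abelian scheme $\mathcal A$ by a torus, so $Y^\circ$ is affine over $\mathcal A$. A rational map from a regular scheme to an abelian scheme is defined everywhere (\cite{BLR}, Corollary 8.4/6). Thus the map from the punctured scheme $S'$ to $\mathcal A$ extends to $S'$. Its lift to $Y^\circ$ extends as well, because $Y^\circ\to\mathcal A$ is affine and $S'$ is normal of dimension two. This extension equals $P'$, since $Y$ is separated.

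The closed points of $S'$ and of $\Spec R_a$ have the same image in $\Spec\cR_1[[x]]$, so the lemma follows.
\end{proof}

\subsection{Lattices of vector fields}
For each $a$, let $K_a=\Frac R_a$, and let $T_a=\Der_O(\cO(Y),K_a)$ be the tangent space along $P_a$. Then $dz:T_a\to K_a^n$ is an isomorphism. We define an $R_a$-lattice $\Lambda_a\subset T_a$ as follows.

For $a\neq0$, put $\Lambda_a=\Der_O(\cO(Y),R_a)$. By Lemma \ref{nobase}, this is the pullback of the tangent bundle of $Y^\circ$. So $\theta$ takes a unit value on a basis of $\Lambda_a$.

For $a=0$, let $\cN$ be the N\'eron model of $G$ over $k[[x]]$. As $k$ is perfect, $k[[x]]\subset L[[x]]$ has index one. By (N1), the point $\rho(P_0)\in G(L((x)))$ extends to a point of $\cN(L[[x]])$. The line bundles $\cO(H_i)$ on $G$ extend to the regular scheme $\cN$, so $Y^\circ_K$ extends to a $\mathbb{G}_m^r$-torsor $\cY\to\cN$. After twisting the extended line bundles by suitable multiples of the special fiber, we may assume that the generic point of $P_0$ extends to $\widetilde P_0\in\cY(L[[x]])$. Put
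$$ \Lambda_0=\widetilde P_0^{\,*}\,T_{\cY/k[[x]]} . $$
The form $x^{-\nu}\theta$ generates $\Omega^n_{\cY/k[[x]]}$, so it takes a unit value on a basis of $\Lambda_0$.

Consider now the module
$$ M=\bigoplus_aR_a^n\big/\big(R_a^n\cap dz(\Lambda_a)\big). $$
By the Chinese remainder theorem, it is a quotient of $L[x]^n$.

\begin{lemma}\label{length}
We have $\dim_LM\geq\ell+\nu$.
\end{lemma}
\begin{proof}
The length of the summand at $a$ is at least the order of the determinant of $dz$ on a basis of $\Lambda_a$. By Lemma \ref{model} (2), this order is $\ord_aJ(P_a)$ if $a\neq0$, and $\ord_0J(P_0)+\nu$ if $a=0$. Now apply \eqref{sumJ}.
\end{proof}

\begin{lemma}\label{kernel}
The kernel of $L[x]_{<N}^n\to M$ has dimension at least $\dim B$.
\end{lemma}
\begin{proof}
By Lemma \ref{rep}, we can write $B=k[[u_{ij}]]/\mathfrak b$, where $\mathfrak b$ is a prime of height $nN-\dim B$. This height is also the dimension of $\mathfrak b/\mathfrak b^2\otimes_BL$. Hence the space of vectors $v=(v_{ij})\in L^{nN}$ such that
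$$ \sum_{i,j}v_{ij}\,\frac{\partial\varphi}{\partial u_{ij}}=0\quad\text{for all }\varphi\in\mathfrak b $$
has dimension at least $\dim B$. We show that for each such $v$, the element $(\sum_jv_{ij}x^j)_i$ of $L[x]_{<N}^n$ maps to zero in $M$.

After clearing denominators, $v$ defines a $k$-derivation $\partial:B\to B$ with $\partial u_{ij}=v_{ij}$. Let $\partial$ act on $B[[x]]$ through the coefficients. This action is $O$-linear. Composing it with $\cO(Y)\to B[[x]]$ gives an $O$-derivation $\partial P:\cO(Y)\to B[[x]]$, and
$$ dz(\partial P)=\partial(z(P))=\Big(\sum_jv_{ij}x^j\Big)_i . $$
It remains to check that the image of $\partial P$ in $T_a$ lies in $\Lambda_a$. For $a\neq0$ this holds by definition. For $a=0$, extend $\partial$ to $L$, and then through the coefficients to $L((x))$. This extension preserves $L[[x]]$. The image of $\partial P$ in $T_0$ is therefore the derivative of the point $\widetilde P_0\in\cY(L[[x]])$, and so it lies in $\Lambda_0$.
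\end{proof}

\subsection{The local theorem}
We can now compare the two estimates.

\begin{thm}\label{local}
Let $\cG$ satisfy Assumption \ref{ass}, and let $\omega$ be an invariant generator of $\Omega^g_{\cG/S^\circ}$. Then $\nu(\cG_K,\omega)\leq0$. In other words, $\lambda(\cG_K)\subset k[[x]]\cdot\omega$.
\end{thm}
\begin{proof}
By \eqref{dimB}, Lemma \ref{kernel} and Lemma \ref{span}, we have
$$ nN-\ell\ \leq\ \dim B\ \leq\ nN-\min(N,\dim_LM). $$
Since $N=\ell+1$, this forces $\dim_LM\leq\ell$. Lemma \ref{length} now gives $\nu\leq0$.
\end{proof}

\section{Semicontinuity of the height}

\subsection{Collisions}\label{collisions}
We keep the notation $V$, $F$, $O$, $K$ from Section \ref{setup}. Let $q\in V[x]$ be a Weierstrass polynomial of positive degree, and let $G$ be a semi-abelian scheme over $O[1/q]$. Every root $y\in\overline F$ of $q$ defines a homomorphism $O\to\overline F[[x-y]]$, and hence a semi-abelian variety $G_y$ over $\overline F((x-y))$.

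\begin{dfn}
Let $\omega$ be an invariant generator of the forms of top degree on $G$. The \emph{defect} of $G$ is
$$ \Delta(G)=\sum_y\nu(G_y,\omega)-\nu(G_K,\omega), $$
where $y$ runs over the distinct roots of $q$.
\end{dfn}

Such an $\omega$ exists because $O[1/q]$ is factorial. The defect does not depend on it: by Weierstrass preparation, a unit of $O[1/q]$ changes both terms by the same amount.

\begin{prop}\label{defect}
We have $\Delta(G)\geq0$.
\end{prop}
\begin{proof}
The defect is unchanged when $V$ is replaced by its integral closure $V'$ in a finite extension of $F$. So we may assume that the roots $y$ lie in $V$. The union of the rings $V'[[x]]_{(x-y)}$, over all such $V'$, is a discrete valuation ring with completion $\overline F[[x-y]]$. The identity component of the N\'eron model of $G$ over this union is of finite type, so it descends to one of the rings $V'[[x]]_{(x-y)}$. Enlarging $V$, we may assume that this happens with $V'=V$ for every $y$.

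Gluing these finitely many local models to $G$ gives a group scheme $\cG$ over $S^\circ$ that satisfies Assumption \ref{ass}. Let $\omega$ be an invariant generator of the forms of top degree on $\cG$. Then $\nu(G_y,\omega)=0$ for all $y$ by (N1), and $\nu(G_K,\omega)\leq0$ by Theorem \ref{local}.
\end{proof}

\subsection{Specialization}\label{families}
Let $T$ be a noetherian scheme, and let $C\to T$ be a smooth projective morphism whose fibers are geometrically connected curves. Let $U\subset C$ be an open subset that meets every fiber, and let $G$ be a semi-abelian scheme over $U$ of relative dimension $g$. For $t\in T$, choose a geometric point $\bar t$ over $t$, and let $h(t)$ be the height of the semi-abelian variety that $G$ defines over the function field of $C_{\bar t}$.

\begin{prop}\label{specialization}
If $t$ is a specialization of $t'$, then $h(t)\leq h(t')$.
\end{prop}
\begin{proof}
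After a base change, we may assume that $T=\Spec V$ with $V$ as above, and that $t'$ and $t$ are its generic and closed points. Replace $U$ by an affine neighborhood of the generic point of $C_t$ over which $\Omega^g_{G/U}$ has an invariant generator $\omega$. Then $D=C\setminus U$ is a horizontal divisor.

At each point $b\in D_t$, the completed local ring of $C$ is isomorphic to $V[[x]]$. There $D$ is defined by a Weierstrass polynomial, whose roots are the points of $D(\overline F)$ that specialize to $b$. Let $\Delta_b$ be the corresponding defect. By (N2), only points of $D$ contribute to \eqref{heightsum}, on both fibers. Therefore
\begin{equation}\label{difference}
h(t')-h(t)=\sum_{b\in D_t}\Delta_b ,
\end{equation}
and Proposition \ref{defect} applies.
\end{proof}

\subsection{Generic constancy}

\begin{prop}\label{constant}
If $T$ is integral with generic point $\eta$, then $h(t)=h(\eta)$ for all $t$ in a nonempty open subset of $T$.
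\end{prop}
\begin{proof}
By Proposition \ref{specialization}, it suffices to prove that $h(t)\geq h(\eta)$ on such a subset. We may replace $T$ by any integral scheme that is dominant and of finite type over it. So we may spread out finitely many objects defined over $\bar\eta$.

We begin over $\bar\eta$. By (N3), there is a finite cover $C'\to C$ by a smooth curve, such that the pullback of $G$ extends to a smooth separated group scheme $\cG'$ over $C'$ whose fibers are semi-abelian varieties. It is quasi-projective, so the Weil restriction $\Res_{C'/C}\cG'$ exists (\cite{BLR}, Theorems 6.4/1 and 7.6/4). Over $U$, it contains $G$ as a closed subscheme. Let $\cP$ be the closure of $G$ in it.

The smoothening process gives a proper morphism $\cP'\to\cP$, which is an isomorphism over $U$, such that every point of $\cP'$ with values in an extension of index one of a local ring of $C$ factors through the smooth locus $\mathcal W$ of $\cP'/C$ (\cite{BLR}, Theorem 3.1/3 and Proposition 3.6/4). Put $\lambda=\lambda(G_{\bar\eta})$. By the N\'eron mapping property, local sections of $\lambda$ define regular relative forms of degree $g$ on $\mathcal W$.

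Now spread out $C'$, $\cG'$, $\cP$, $\cP'$, $\mathcal W$ and $\lambda$ over $T$, together with the last property. We may assume that $C\setminus U$ is a disjoint union of sections $\sigma$. For such a $\sigma$ and for $m\geq0$, let $Z_m$ be the $T$-scheme of sections of $\cP'$ over the $m$-th infinitesimal neighborhood of $\sigma$, whose restriction to $\sigma$ lies in the reduced closed subscheme $\cP'\setminus\mathcal W$. The $Z_m$ are of finite type over $T$, with affine transition maps. If all the fibers $(Z_m)_{\bar\eta}$ were nonempty, their inverse limit would be nonempty. This would give a point of index one not factoring through $\mathcal W$. So, after shrinking $T$, there is an $m$ such that $Z_m$ is empty for every $\sigma$.

Let $t$ be a geometric point of $T$, and let $b\in C_t\setminus U_t$. Let $\cN$ be the N\'eron model of $G_t$ at $b$, and let $\xi$ be the generic point of the special fiber of $\cN^0$. By (N2) and the N\'eron mapping property, there is a morphism $\cN^0\times_{C_t}C'_t\to\cG'_t$, and hence a morphism $\cN^0\to\cP_t$. By properness, its restriction to $\Spec\cO_{\cN,\xi}$ lifts to $\cP'_t$. The completion of $\cO_{\cN,\xi}$ is $\kappa(\xi)[[x]]$, where $x$ is a uniformizer at $b$. Since $Z_m$ is empty, the lift factors through $\mathcal W_t$. Thus a generator of $\lambda_t$ at $b$ is regular at $\xi$, which means that $\lambda_t\subset\lambda(G_t)$ at $b$.

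Over $U_t$, these two line bundles agree by (N2). Hence $h(t)\geq\deg\lambda_t=h(\eta)$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $T$ be a noetherian scheme, let $C\to T$ be a smooth projective family of geometrically connected curves, and let $G$ be a semi-abelian scheme over an open subset of $C$ that meets every fiber. Then $h$ takes finitely many values on $T$, and for every integer $a$ the set
$$ \{t\in T\mid h(t)\leq a\} $$
is closed.
\end{thm}
\begin{proof}
By Proposition \ref{constant} and noetherian induction, $h$ is a constructible function. So the set in question is constructible. It is stable under specialization by Proposition \ref{specialization}, and hence closed.
\end{proof}

In particular, if $T$ is an open subset of the spectrum of the ring of integers of a number field, then the height modulo every prime of $T$ is at most the height in characteristic zero, with equality for all but finitely many primes.

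\subsection{Bases of higher dimension}
Let $X$ be a smooth connected variety over an algebraically closed field $k$, and let $G$ be a semi-abelian scheme over a dense open subset $U\subset X$. Gluing $G$ to the identity components of its N\'eron models at the points of codimension one of $X\setminus U$, we obtain a smooth separated group scheme $\cG$ with connected fibers over an open subset $X^\circ\supset U$, whose complement has codimension at least two. Its line bundle of invariant forms of top degree extends uniquely to a line bundle $\lambda$ on $X$.

\begin{thm}\label{higher}
Let $\gamma:C\to X$ be a morphism from a smooth connected curve, whose image meets $U$. Then $\lambda(\gamma^*G)\subset\gamma^*\lambda$. In particular, if $C$ is projective, then
$$ h(\gamma^*G)\leq\deg\gamma^*\lambda . $$
\end{thm}
\begin{proof}
Fix a closed point of $C$, with uniformizer $x$. In formal coordinates $t_1,\ldots,t_d$ on $X$ at its image, $\gamma$ is given by $t_i=\gamma_i(x)$. The substitution $t_i=\gamma_i(x)+s_i$ defines a flat morphism
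$$ \Spec k[[s_1,\ldots,s_d,x]]\longrightarrow X . $$
The inverse image $Z$ of $X\setminus X^\circ$ has dimension at most $d-1$. It meets the locus $s_1=\ldots=s_d=0$ in at most the closed point, so it is finite over $k[[s_1,\ldots,s_d]]$. Its image is therefore contained in the zero locus of a nonzero power series $\varphi$.

Choose a local homomorphism $k[[s_1,\ldots,s_d]]\to V=k[[\varpi]]$ that does not kill $\varphi$. The resulting morphism $\Spec V[[x]]\to X$ maps $S^\circ$ into $X^\circ$, and restricts to $\gamma$ modulo $\varpi$. The pullback of $\cG$ satisfies Assumption \ref{ass}, and Theorem \ref{local} gives the inclusion at the chosen point.
\end{proof}

\section{Jumps and examples}\label{jumps}

\subsection{Semicontinuity of jumps}
Let $G$ be a semi-abelian scheme over $O[1/q]$, as in Section \ref{collisions}. We apply Proposition \ref{defect} on tame covers of $S$.

\begin{cor}\label{jumpcor}
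For every root $y$ of $q$, and every $d$ that is invertible in $k$, we have $c_d(G_y)\leq c_d(G_K)+\Delta(G)$. Consequently,
$$ \ctame(G_y)\leq\ctame(G_K)+\Delta(G). $$
\end{cor}
\begin{proof}
After enlarging $V$ and translating $x$, we may assume that $y=0$. Let $G'$ be the pullback of $G$ under $x=w^d$, a semi-abelian scheme over $V[[w]][1/q(w^d)]$. This cover is totally ramified over $y$, and has $d$ unramified points over each of the other roots. Using \eqref{conductor} at $y$ and on the special fiber, we find
$$ \Delta(G')=d\,\big(\Delta(G)-c_d(G_y)+c_d(G_K)\big). $$
This is nonnegative by Proposition \ref{defect}. The second statement follows from \eqref{limit}, by letting $d$ tend to infinity.
\end{proof}

By \eqref{difference}, all defects vanish in a family of constant height. In such a family, the sum of the jumps at a point can therefore only increase under specialization.

A wild extension is a limit of tame covers, and this leads to a statement about a single semi-abelian variety.

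\begin{cor}\label{wildcor}
Assume that $k$ has characteristic $p>0$. Let $G$ be a semi-abelian variety over $K=k((x))$, and let $K'/K$ be a finite extension, separable or not, whose degree $d$ is divisible by $p$. Then
$$ d\cdot c(G,K')\geq(d-1)\cdot c_{d-1}(G). $$
\end{cor}
\begin{proof}
Write $K'=k((w))$ and $x=w^du(w)$, with $u$ a unit. Let $V=k[[\varpi]]$ and $q=w(w-\varpi)$. Let $G'$ be the pullback of $G$ to $V[[w]][1/q]$ under
$$ x=w^{d-1}(w-\varpi)u(w). $$
We compute $\Delta(G')$ with a generator $\omega$ of $\lambda(G)$. The local ring at $w=\varpi$ has index one over $k[[x]]$, and contributes $0$. The local ring at $w=0$ has index one over the tame extension of degree $d-1$, and contributes $-(d-1)c_{d-1}(G)$. On the special fiber, $\nu(G_{K'},\omega)=-d\cdot c(G,K')$. The claim is thus the inequality $\Delta(G')\geq0$.
\end{proof}

\subsection{Examples}
The first example shows that Theorem \ref{local} does not hold for the Lie algebra itself. It is the family of Raynaud, Ogus and Gabber (cf.\ \cite{dJO}).

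\begin{ex}\label{ex1}
Let $E$ be a supersingular elliptic curve over $k$, and write $\Lie(E^2)=ke_1\oplus ke_2$. Over any $k$-scheme, a line subbundle $\cL\subset\cO e_1\oplus\cO e_2$ defines a subgroup of $E^2$ that is locally isomorphic to $\alpha_p$. For the quotient $A$ there is a natural exact sequence \cite{MB}
\begin{equation}\label{MBseq}
0\longrightarrow\cO^2/\cL\longrightarrow\Lie(A)\longrightarrow\cL^{\otimes p}\longrightarrow0 .
\end{equation}
Take $T=\Spec k[s]$ and $C=\mathbb{P}^1_T$, with coordinate $w$. On $U=\{w\neq0\}$, let $\cL$ be the line spanned by $we_1+se_2$. Each $A_s$ has good reduction on all of $\mathbb{P}^1$. For $s\neq0$, the Lie algebra of its N\'eron model is an extension of $\cO(-p)$ by $\cO(1)$, while for $s=0$ it is $\cO^2$. So the height drops from $p-1$ to $0$. However, a specialization of a vector bundle that contains $\cO(1)$ cannot be a subsheaf of $\cO^2$.
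\end{ex}

In the theorem of Deligne and Laumon, constancy of the conductor implies local acyclicity. One might expect that constancy of the height forces the N\'eron models to fit together. This fails already for tame ramification.

\begin{ex}\label{ex2}
Take $p=2$ in Example \ref{ex1}, so that $E$ has an automorphism of order $3$. Let $\mu_3$ act on $\mathbb{P}^1$ and on the second factor of $E^2$ in such a way that $w$, $e_1$ and $e_2$ have weights $1$, $0$ and $1$. Then $\cL$ is stable, so over $\{w\neq0,\infty\}$ the abelian scheme $A$ descends to an abelian scheme $A'$ on the quotient, which has coordinate $x=w^3$. By \cite{Edix}, Theorem 4.2, the Lie algebra of the N\'eron model of $A'_s$ is the $\mu_3$-invariant part of the direct image of that of $A_s$.

Let $\mathcal M$ be an equivariant line bundle on $\mathbb{P}^1$, whose fibers at $0$ and $\infty$ have weights $-a_0$ and $a_\infty$, with $a_0,a_\infty\in\{0,1,2\}$. Its invariant part has degree $(\deg\mathcal M-a_0-a_\infty)/3$. For the two line bundles in \eqref{MBseq}, we obtain:
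$$
\begin{array}{c|c|c|c|c|c}
 & \mathcal M & \deg\mathcal M & a_0 & a_\infty & \text{invariant degree}\\ \hline
s\neq0 & \cO^2/\cL & 1 & 0 & 1 & 0\\
s\neq0 & \cL^{\otimes2} & -2 & 1 & 0 & -1\\
s=0 & \cO^2/\cL & 0 & 2 & 1 & -1\\
s=0 & \cL^{\otimes2} & 0 & 0 & 0 & 0
\end{array}
$$
Thus $h(A'_s)=1$ for all $s$. On the other hand, the saturated subbundle defined by $\cO^2/\cL$ has degree $0$ for $s\neq0$ and degree $-1$ for $s=0$. In a family of vector bundles, the degree of a saturated subbundle cannot drop under specialization. So no smooth group scheme over $\mathbb{P}^1_T$ that extends $A'$ has the identity components of the N\'eron models as its fibers, even after a finite surjective base change of $T$.
\end{ex}

Finally, the left hand side in Corollary \ref{jumpcor} cannot be replaced by the sum over all roots of $q$.

\begin{ex}
Let $p=2$ and $V=k[[\varpi]]$, let $m\geq3$ be odd, and put $q=x^m-\varpi$. The equation
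$$ v^2+qv=u^3+x $$
has discriminant $q^4$, and defines an elliptic curve $G$ over $O[1/q]$. Modulo $\varpi$, the equation is minimal, with reduction type $II$. At a root $y$ of $q$, the substitution $v\mapsto v+\sqrt y$ changes the constant term to $x+y+q\sqrt y$, which has a simple zero at $y$. So there, too, the equation is minimal of type $II$, and $\Delta(G)=0$. The jump for type $II$ is $1/6$ in every characteristic (\cite{Edix}, Remark 5.4.5). Hence
$$ \sum_y\ctame(G_y)=m/6>1/6=\ctame(G_K)+\Delta(G). $$
\end{ex}

\subsection{Final remarks}
We have not treated families in which an abelian variety degenerates to a semi-abelian variety along a whole fiber of $C\to T$. In Section \ref{punctured}, the constancy of the toric rank is used only in Lemma \ref{nobase}.

Our proof also requires the local fields to have equal characteristic, since it differentiates the coefficients of power series. We do not know whether Theorem \ref{higher} remains true when $X$ is a regular scheme over $\mathbb{Z}$ and $C$ is replaced by the spectrum of a $p$-adic ring of integers.

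\end{document}
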